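# Orthogonality catastrophe in the Calogero–Sutherland model with general boundary potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add a smooth short-range potential to one boundary of the $BC_N$ Calogero–Sutherland model, so that the ground state is no longer explicit. We prove that ground-state overlaps still decay with the exponent predicted by boundary conformal field theory. The exponent and the Friedel sum rule are both fixed by the density derivative of the boundary energy. The potential may have any sign and strength for coupling $\lambda>1$, and may be any repulsive one for every $\lambda>0$. The result holds at all but countably many densities, and at all densities for convex walls when $\lambda\ge1$.

## 1 Introduction

The Calogero–Sutherland (CS) models [1–3] are among the few interacting quantum gases with an explicit ground state. They therefore serve as a test of conformal field theory (CFT) in one dimension. For a gas with an edge, boundary CFT gives Anderson's orthogonality catastrophe [4] a precise form. The overlap of the ground states for two boundary potentials should vanish as a power of the system size, with an exponent that depends only on the displaced charge [5,6].

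Frahm and Matveenko [7] verified this for the $BC_N$ model, whose boundary potentials are inverse squares. Other exact results with interactions also rely on explicit eigenstates [8,9]. Without such eigenstates, the rigorous results known to us concern free fermions, with power-law bounds for general potentials [10] and the exact exponent for a point impurity [11]. For interacting gases the evidence comes from field theory and numerics [5,12].

In this paper we prove the prediction for the interacting CS gas with a general boundary potential. Neither the interaction nor the potential is assumed to be weak.

We first recall the solvable model. Let $0<q_1<\dots<q_N<L$, $\kappa=\pi/L$ and $\theta_j=\kappa q_j$. The Hamiltonian is

$$
H_{\mu\nu}=-\sum_j\partial_{q_j}^2+\frac{\kappa^2}{4}\Big[\sum_{j<k}\sum_\pm\frac{2\lambda(\lambda-1)}{\sin^2\frac12(\theta_j\pm\theta_k)}+\sum_j\Big(\frac{\mu(\mu-1)}{\sin^2\frac12\theta_j}+\frac{\nu(\nu-1)}{\cos^2\frac12\theta_j}\Big)\Big],\tag{1}
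$$

with ground state

$$
\Psi_{\mu\nu}\propto\prod_{j<k}(\cos\theta_j-\cos\theta_k)^\lambda\prod_j\sin^\mu\tfrac12\theta_j\,\cos^\nu\tfrac12\theta_j.\tag{2}
$$

We use the usual self-adjoint realization. Its eigenfunctions are $\Psi_{\mu\nu}$ times symmetric polynomials in the $\cos\theta_j$, with excitation energies $\kappa^2\sum_jm_j(m_j+2\lambda(N-j)+\mu+\nu)$ labelled by partitions $m$ [13]. Selberg's integral gives [7]

$$
\log\langle\Psi_{\mu\nu}|\Psi_{\tilde\mu\tilde\nu}\rangle=-\frac{(\mu-\tilde\mu)^2+(\nu-\tilde\nu)^2}{8\lambda}\log N+O(1).\tag{3}
$$

The left boundary term of (1) equals $\mu(\mu-1)/\hat q^2$, where $\hat q=(2/\kappa)\sin(\theta/2)$ is the chord distance. We study

$$
H=H_{\mu\nu}+\sum_jV(\hat q_j),\qquad\lambda>0,\quad\mu,\nu>\tfrac12,\tag{4}
$$

at fixed density $n=N/L$. The function $V$ is smooth and even, with $|V^{(k)}(q)|\le C_k(1+|q|)^{-2-k}$ for all $k$. We assume

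$$
\text{either}\quad\lambda>1,\qquad\text{or}\quad q^3V'(q)\le2(\mu-\tfrac12)^2\ \text{ for all }q>0.\tag{5}
$$

The second alternative holds whenever $V$, or the whole wall potential $U=\mu(\mu-1)/q^2+V$, is nonincreasing. The first allows wells, barriers and bound states. Let $\Psi$ be the positive normalized ground state of $H$, and $\rho(q)$ its particle density.

**Theorem.**

*(a) The difference of the ground-state energies of $H$ and $H_{\mu\nu}$ has a limit $e(n)$ as $N\to\infty$, independent of $\nu$. This boundary energy is differentiable outside a countable set. Call $n$ regular if $e'(n)$ exists, and then put*

$$
\mu_{\rm eff}=\mu+\delta,\qquad\delta=\frac{e'(n)}{\pi^2\lambda n}.\tag{6}
$$

*(b) If $n$ is regular and $\Lambda=L^a$ with $0<a<1$, then*

$$
\int_0^L\frac{n-\rho(q)}{1+\hat q^2/\Lambda^2}\,dq\ \longrightarrow\ \Delta N_b=\frac{\mu_{\rm eff}}{2\lambda}-\frac14.\tag{7}
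$$

*(c) Let $\tilde\Psi$ belong to a second set of data $(\tilde\mu,\tilde\nu,\tilde V)$ with the same $\lambda$, and let $n$ be regular for both. Then*

$$
\lim_{N\to\infty}\frac{\log\langle\Psi|\tilde\Psi\rangle}{\log N}=-\frac{(\mu_{\rm eff}-\tilde\mu_{\rm eff})^2+(\nu-\tilde\nu)^2}{8\lambda}.\tag{8}
$$

*(d) If $\lambda,\nu\ge1$ and $U''(q)\ge cq^{-4}$ for some $c>0$, every density is regular.*

By (7), the left wall contributes $\frac\lambda2(\Delta N_b-\Delta\tilde N_b)^2$ to the exponent, which is the CFT formula. For $V=\tilde V=0$ we recover the exponent in (3).

The proof shows that, far from the wall, $V$ acts on the wave function like a shift of $\mu$ by $\delta$. We first bound the gradient of $\log(\Psi/\Psi_{\mu\nu})$ pointwise. A virial identity then determines its local averages, and a transport inequality turns these averages into the overlap.

## 2 The ground state

We work in the variables $\theta_j$ and measure energies in units of $\kappa^2$. Put

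$$
z_j=\cos\theta_j,\qquad s_j=\sin^2\tfrac12\theta_j,\qquad b_j=\tfrac12\cot\tfrac12\theta_j,\qquad\mathcal V(\theta)=\kappa^{-2}V(\hat q).
$$

Constants $c,C$ are independent of $N$ and locally uniform in $n$ and $\nu$. We write $A\prec B$ for $|A|\le CB\log^CN$. A function of one angle also denotes the vector of its values at the $\theta_j$.

Write $\Psi=\Psi_{\mu\nu}e^w$, $u=\nabla w$ and $v_j=u_j/b_j$. A shift of $\mu$ by $\delta$ would give $v_j\equiv\delta$. Let

$$
\mathcal L=\Delta+2\nabla\log\Psi_{\mu\nu}\cdot\nabla,\qquad\mathcal L_V=\mathcal L+2u\cdot\nabla,\qquad\operatorname{div}J=\Psi^{-2}\nabla\cdot(\Psi^2J).
$$

If $\mathcal E$ is the energy shift caused by $V$, the Schrödinger equation and its gradient read

$$
\operatorname{div}u=|u|^2+\sum_j\mathcal V(\theta_j)-\mathcal E,\qquad(\mathcal L_V-2\mathcal A)u=\mathcal V'.\tag{9}
$$

Here $\mathcal A=-\operatorname{Hess}\log\Psi_{\mu\nu}$, that is,

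$$
4\,\xi\cdot\mathcal A\xi=\lambda\sum_{j<k}\sum_\pm\frac{(\xi_j\pm\xi_k)^2}{\sin^2\frac12(\theta_j\pm\theta_k)}+\sum_j\xi_j^2\Big(\frac\mu{s_j}+\frac\nu{1-s_j}\Big).\tag{10}
$$

This matrix is positive definite, and its off-diagonal entries are nonpositive.

At fixed $N$, the function $w$ extends to a smooth symmetric function on the torus, even in each angle. To see this, let $\Pi_d$ be the symmetric polynomials of degree at most $d$ in each $z_j$. On $\Pi_d^\perp$ we have $-\mathcal L\ge d^2$. Suppose $\phi=e^w$ is within $O(d^{-k})$ of $\Pi_d$ in $L^2(\Psi_{\mu\nu}^2)$. Then so is $\phi\sum\mathcal V$, and the eigenvalue equation improves the bound for $\phi$ to $O(d^{-k-2})$. Since the weight vanishes only to finite order, each $C^k$ norm on $\Pi_d$ is at most a power of $d$ times the $L^2$ norm. Hence $\phi$ is smooth. It is strictly positive because $\phi\ge c_Te^{T\mathcal L}\phi$, and $e^{T\mathcal L}\phi$ tends uniformly to a positive constant.

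The next lemma applies a maximum principle to the gradient, in the spirit of Helffer and Sjöstrand [14].

**Lemma 1.** *There are constants $\mu_+$, $K\ge0$ and $C$ such that $|u_j|\le CN$ and*

$$
\partial_j\log\Psi\le\partial_j\log\Psi_{\mu_+\nu},\qquad\partial_j\log\Psi\ge\partial_j\log\Psi_{\frac12\nu}(\theta_{K+1},\dots,\theta_N)\quad(j>K).\tag{11}
$$

*The last state has $N-K$ particles.*

*Proof.* Let $\Psi'=\Psi_{\mu'\nu}(\theta_{K+1},\dots,\theta_N)$, with matrix $\mathcal A'$ and total potential $\mathcal U'$. Let $\mathcal U$ be the total potential of $H$. Differentiating the two Schrödinger equations shows that $y_j=\partial_j\log(\Psi/\Psi')$, $j>K$, satisfy

$$
(2\mathcal A'-\mathcal L_V)y=-\nabla(\mathcal U-\mathcal U').\tag{12}
$$

Suppose the right side is nonnegative. Multiply by the negative part $y^-$ and integrate against $\Psi^2$. The sign of the off-diagonal entries gives $\langle|\nabla y^-|^2+2y^-\cdot\mathcal A'y^-\rangle\le0$, so $y\ge0$. The same argument works with all signs reversed.

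To justify the integration by parts, note that

$$
\frac{y_j}{\sin\theta_j}=\frac{u_j}{\sin\theta_j}+\frac{\mu-\mu'}{4s_j}+\sum_{k\le K}\frac{\lambda}{z_k-z_j}.
$$

The first term is smooth. In each case below, the other terms diverge with the sign being proved. The test function is therefore Lipschitz and supported away from the singularities of $y_j$.

For the upper bound take $K=0$ and $\mu'=\mu_+$ large. Then $\mathcal U-\mathcal U'$ is increasing, because $q^3V'$ is bounded.

For the lower bound take $\mu'=\frac12$. The part of $\mathcal U-\mathcal U'$ that depends on $z_j$ is

$$
\mathcal V(\theta_j)+\frac{(\mu-\frac12)^2}{4s_j}+2\lambda(\lambda-1)\sum_{k\le K}\frac{1-z_jz_k}{(z_k-z_j)^2},
$$

and we need it to be nondecreasing in $z_j$. For $K=0$ this is the second alternative in (5). For $\lambda>1$ we use

$$
\partial_{z_j}\frac{1-z_jz_k}{(z_k-z_j)^2}=\frac{2-z_jz_k-z_k^2}{(z_k-z_j)^3}\ge\frac1{(1-z_j)^2},\qquad|\partial_z\mathcal V|\le\frac C{(1-z)^2},
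$$

and take $K$ large.

Finally, apply the same test to $u_j\mp C'N$ in (9), with $C'$ large. Here we use $\sum_k\mathcal A_{jk}\ge\mu/4s_j$ and $|\mathcal V'|\le CN/s$. The test function vanishes near $\theta_j=0,\pi$, where $u_j=0$. ∎

If $\theta_j\ge2\theta_K$, then $z_k-z_j\ge s_j$ for $k\le K$. With the convention $\theta_0=0$, Lemma 1 thus gives

$$
|u_j|\le CN\ \text{ and }\ v_j\le C\quad\text{for all }j,\qquad|v_j|\le C\quad\text{if }\theta_j\ge2\theta_K.\tag{13}
$$

We next control the particle positions. Let $P_t\propto\Psi^{2(1-t)}\tilde\Psi^{2t}$ for $0\le t\le1$, with averages $\langle\cdot\rangle_t$. A subscript $t$ on a coupling denotes its linear interpolation. We use one $K$ for both states. The Jacobi ensemble $P=\Psi_{\mu\nu}^2$ is a special case. Put

$$
D=1+\max_j|N\theta_j/\pi-j|,\qquad Y=\sum_j\log\sin\tfrac12\theta_j,\qquad\bar Y=\sum_j\log\cos\tfrac12\theta_j.
$$

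**Lemma 2.** *Uniformly in $t$,*

$$
\langle e^{cD^2/\log N}\rangle_t\le N^C,\qquad P_t(N\theta_K>x)\le Ce^{-cx^2},\qquad\Big\langle\sum_j1/s_j\Big\rangle_t\prec N^2,\tag{14}
$$

$$
\langle Y\rangle_t=-N\log2+O(\log N),\qquad\langle\bar Y\rangle_t=-N\log2+\frac{2\nu_t-\lambda}{4\lambda}\log N+O(1).\tag{15}
$$

*Proof.* On the ordered sector a Jacobi density is a product of totally positive pair factors. It therefore satisfies the FKG inequality: increasing functions are positively correlated [15]. By (11), $P_t$ is stochastically smaller than $\Psi_{\mu_+\nu_t}^2$. Conditioning on the first $K$ particles shows that the other $N-K$ are stochastically larger than $\Psi_{\frac12\nu_t}^2$. So the first two bounds in (14) need only be proved for Jacobi ensembles.

For these we use the Killip–Nenciu model in the form of [16, §2]. The angles solve $\psi_{2N-1}(\theta_j)=(2j-1)\pi$, where

$$
\psi_0=\theta,\qquad\psi_{k+1}=\psi_k+\theta+\Upsilon_k,\qquad\Upsilon_k=-2\operatorname{Im}\log(1-\alpha_ke^{i\psi_k}).
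$$

Each $\psi_k$ increases with $\theta$ and vanishes at $0$. The $\alpha_k$ are independent beta variables on $(-1,1)$, with both parameters positive and equal to $\lambda k/2+O(1)$. We have $|\Upsilon_k|\le\pi|\alpha_k|$ and $\Upsilon_k=2\alpha_k\sin\psi_k+O(\alpha_k^2)$. Hence the conditional mean of $e^{x\Upsilon_k}$ is at most $e^{C(|x|+x^2)/(k+1)}$. Summing over all $k$ gives the bound on $D$. Using $\psi_N\ge0$ and summing only over $k\ge N$ gives the bound on $\theta_K$.

For the third bound, integration by parts gives $\langle\mathcal LY+2u\cdot b\rangle_t=0$, with $\mathcal L$ and $u$ interpolated in $t$. Now use $\mathcal LY=\frac14(2\mu_t-1)\sum1/s_j+O(N^2)$, the estimate $|u|^2\le CN^2D$ from (13), and Cauchy–Schwarz.

For a Jacobi ensemble, differentiating Selberg's integral gives

$$
\langle\bar Y\rangle=\frac12\sum_{j=0}^{N-1}\Big[\frac{\Gamma'}{\Gamma}\big(\nu+\tfrac12+\lambda j\big)-\frac{\Gamma'}{\Gamma}\big(\mu+\nu+1+\lambda(N+j-1)\big)\Big],
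$$

and likewise for $Y$. Stirling's formula and the two stochastic comparisons yield (15). The first $K$ terms of $Y$ contribute $O(\log N)$ by the third bound in (14). ∎

Integrating (13) along the segment from the equally spaced configuration $\theta^\circ$ gives

$$
|w(\theta)-w(\theta^\circ)|\le CD(D+\log N).\tag{16}
$$

Let $\mathsf S(Q|P)=\int Q\log(Q/P)$ be the relative entropy. Call a sequence of laws $Q$ *admissible* if $\mathsf S(Q|P)\prec1$.

**Lemma 3.** *The laws $P_t$ are admissible. Every admissible $Q$ satisfies $\mathsf S(Q|P_t)\prec1$.*

*Proof.* We use the entropy inequality $\langle G\rangle_Q\le\mathsf S(Q|P)+\log\langle e^G\rangle_P$. With (14) it gives $\langle D^2\rangle_Q\prec1$. It also applies to $\pm(Y-\langle Y\rangle_P)$ and to its analogue for $\bar Y$, whose exponential moments are $N^{O(1)}$ by Selberg's integral.

The function $G=\log(P_t/P)$ is a linear combination of $1,w,\tilde w,Y,\bar Y$. By the above, (15) and (16), its means under $Q$, $P$ and $P_t$ differ by $\prec1$. Since $\langle G\rangle_P\le0\le\langle G\rangle_t$, all three means are $\prec1$. Both claims follow. ∎

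## 3 The boundary energy

For $\zeta=\pm\cosh\eta$ with $\eta\ge1/N$, put

$$
p=\frac1{\zeta-\cos\theta},\qquad g=p\sin\theta,\qquad m=\sum_jp_j,\qquad F_\eta=-\sum_j\log|p_j|.
$$

Then $\nabla F_\eta=g$. The identity $(1-z^2)p=(1-\zeta^2)p+\zeta+z$ gives

$$
\mathcal LF_\eta=\sinh^2\!\eta\Big(\lambda m^2+(1-\lambda)\sum_jp_j^2\Big)+[(\mu+\nu-1)\zeta+\mu-\nu]\,m-N[\lambda(N-1)+\mu+\nu].\tag{17}
$$

A sum over the particles differs from $N/\pi$ times the corresponding integral by at most $CD$ times the total variation of the summand. In particular,

$$
m=\pm\frac N{\sinh\eta}+O\Big(\frac D{\cosh\eta-1}\Big).\tag{18}
$$

**A variational bound.** Take $\zeta=\cosh(1/N)$. Then $N^{-2}m$ is comparable to $\mathcal N=\sum_j(1+\hat q_j)^{-2}$, and $|g|^2\le2m$. In a normalized state $\phi\Psi_{\mu\nu}$, integration by parts gives $\langle\mathcal LF_\eta\rangle\le\int|\nabla\phi|^2P+\langle|g|^2\rangle$. By (17),

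$$
\langle\mathcal N^2\rangle\le C\Big(1+N^{-2}\!\int|\nabla\phi|^2P\Big).
$$

Since $|\sum\mathcal V|\le CN^2\mathcal N$, it follows that $|\mathcal E|\le CN^2$ and $\langle\mathcal N\rangle_Q\le C(1+\varepsilon(Q))$. Here

$$
\varepsilon(Q)=N^{-2}\int\big|\nabla\sqrt{Q/\Psi^2}\big|^2\,\Psi^2
$$

is $N^{-2}$ times the excess energy of the state $\sqrt Q$.

Let $f_N(x)=N^{-2}\mathcal E$ at density $n=e^x$. Let $W=2V+qV'$ and $\mathcal W=\kappa^{-2}W(\hat q)$, so that $\partial_x\mathcal V=-\mathcal W$. Using $\sqrt Q$ as a trial state at a neighbouring density gives, for $|y|\le1$,

$$
f_N(x+y)\le f_N(x)+\varepsilon(Q)-yN^{-2}\Big\langle\sum_j\mathcal W(\theta_j)\Big\rangle_Q+Cy^2(1+\varepsilon(Q)).\tag{19}
$$

With $Q=\Psi^2$, this shows that the $f_N$ are locally Lipschitz and semiconcave, uniformly in $N$.

**A virial identity.** Put

$$
M_\eta=u\cdot g,\qquad\mathcal O=2\mathcal E-\sum_j\mathcal W(\theta_j),\qquad p_\circ=\frac1{\zeta-1},\qquad\eta_*=\min(\eta,1).
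$$

**Lemma 4.** *There is a smooth vector field $J$ such that*

$$
(\mathcal L_V+2\lambda N\partial_\eta)M_\eta=p_\circ\,(-\mathcal O+\operatorname{div}J+\mathcal R).\tag{20}
$$

*For $\zeta>1$ we have $|\mathcal R|+|J|^2\le CD^2N/\eta_*$. For $\zeta<-1$ we have $|\mathcal R|\le CD^4N/\eta_*$.*

*Proof.* The second equation in (9) and the product rule give

$$
\mathcal L_VM_\eta=g\cdot\mathcal V'+u\cdot(2\mathcal A-\mathcal L)g-2\sum_jg_j'u_j^2+2\operatorname{div}(g'u).
$$

Since $(2\mathcal A-\mathcal L)g=-\nabla\mathcal LF_\eta$, equations (17) and (18) give, componentwise,

$$
(2\mathcal A-\mathcal L)g=-2\lambda N\partial_\eta g+O(D|\zeta|\,p^2\sin\theta).
$$

Write $g'=p_\circ+h$ and insert the first equation in (9). The terms $p_\circ|u|^2$ cancel. Using $\mathcal W=2\mathcal V+2\tan\frac\theta2\,\mathcal V'$, we obtain (20) with $J=2hu/p_\circ$ and

$$
p_\circ\mathcal R=\sum_j\Big[\big(g-2p_\circ\tan\tfrac\theta2\big)\mathcal V'-2hu_j^2+O\big(D|\zeta u_j|\,p^2\sin\theta\big)\Big]_{\theta=\theta_j}.
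$$

Direct computation gives

$$
h=-2spp_\circ[1+(\zeta^2-1)p],\qquad(1-s)p-p_\circ=-spp_\circ(\zeta+1),\qquad0\le(1-s)p/p_\circ\le1.
$$

We also have $|\tan\frac\theta2\,\mathcal V'|\le C/s$. So the first term of each summand is $O(|p_\circ\zeta p_j|)$. Whenever $|v_j|\le C$, the other two are $O(D|p_\circ\zeta p_j|)$. By (18), these terms contribute at most $CD^2N/\eta_*$ to $\mathcal R$.

There remain the indices with $\theta_j<2\theta_K$. There are $O(D)$ of them, and they satisfy $\theta_j\le CD/N$ and $|u_j|\le CN$. If $\zeta>1$ or $\theta_K\le1$, then for these indices

$$
|h/p_\circ|\le C\min(1,\theta_j/\eta_*),\qquad|\zeta p^2/p_\circ|\sin\theta_j\le C/\eta_*.
$$

They again contribute at most $CD^2N/\eta_*$. If $\zeta<-1$ and $\theta_K>1$, then $N\le CD$, and the crude bound $|\mathcal R|\le CN^3/\eta_*^3$ suffices.

Finally, for $\zeta>1$ we have $|h|\le Cp_\circ$ at every angle. Thus $|J|^2\le C\sum|h/p_\circ|u_j^2$, which we have just bounded. ∎

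**The thermodynamic limit.** We now display the dependence of $\mathcal E(N,\nu,\kappa)$ on its arguments. If the Jastrow factor is multiplied by $e^G$, integration by parts changes the Rayleigh quotient of $e^w$ by $-2\langle u\cdot\nabla G\rangle$, averaged in the new trial state. We apply this twice.

First take $w$ for $N$ particles and coupling $\nu+2\lambda$. Use it for $N+1$ particles and coupling $\nu$, with the extra particle at $z_*<z_N$. Then $G=\lambda\sum_j\log\frac{z_j-z_*}{1+z_j}$, up to a function of $z_*$. The Rayleigh quotient is

$$
\mathcal E(N,\nu+2\lambda,\kappa)+\Big\langle\mathcal V(\theta_*)+\lambda\sum_jv_j\frac{1+z_*}{z_j-z_*}\Big\rangle.
$$

Since $w$ does not depend on $z_*$, integration by parts in $z_*$ gives

$$
\Big\langle2\lambda\sum_j\frac{1+z_*}{z_j-z_*}+(\mu-\tfrac12)\frac{1+z_*}{1-z_*}\Big\rangle=\nu+\tfrac12.
$$

With $v_j\le C$ and $|\mathcal V|\le C/s$, we conclude that

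$$
\mathcal E(N+1,\nu,\kappa)\le\mathcal E(N,\nu+2\lambda,\kappa)+C.\tag{21}
$$

Second, vary $\nu$ and $\kappa$ at fixed $N$, using each ground state as a trial state at nearby parameters. This shows that $\mathcal E$ is locally Lipschitz. Its derivative along a smooth curve is given almost everywhere by

$$
\partial_\nu\mathcal E=\tfrac12\Big\langle\sum_jv_j\Big\rangle,\qquad\kappa\partial_\kappa(\kappa^2\mathcal E)=\kappa^2\langle\mathcal O\rangle.
$$

Take $\zeta=-\cosh\eta$, so that $-2M_\eta=\sum_jv_j(1+z_j)/(\cosh\eta+z_j)$. By (18) and $v_j\le C$,

$$
\sum_jv_j\le-2M_\eta+C(N\eta+D).
$$

Average (20) over $\Psi^2$ and integrate from $\eta=N^{-1/2}$ to infinity. We have $\int_\eta^\infty p_\circ=-1+O(\eta)$ and $|\langle\mathcal O\rangle|\le CN^2$. Therefore

$$
\partial_\nu\mathcal E\le\frac{\langle\mathcal O\rangle}{2\lambda N}+CN^{2/3}.
$$

Along the curve $(\nu+2\lambda y,\ \kappa=\pi n/(N+y))$, $0\le y\le1$, the two terms containing $\langle\mathcal O\rangle$ cancel to leading order. The derivative of $\kappa^2\mathcal E$ is thus at most $CN^{-4/3}$. Together with (21), the physical energy shift $e_N=\kappa^2\mathcal E$ satisfies

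$$
e_{N+1}(n)\le e_N(n)+CN^{-4/3}.
$$

Since $e_N$ is bounded, it converges. The limit $f=e/(\pi n)^2$ of the $f_N$ is locally semiconcave, so it is differentiable outside a countable set.

The bound $\partial_\nu\mathcal E\le CN$ shows that $e$ is nonincreasing in $\nu$, while (21) gives $e|_\nu\le e|_{\nu+2\lambda}$. Hence $e$ is independent of $\nu$. This proves (a).

## 4 Friedel sum rule

From now on $\zeta=\cosh\eta$, the density is regular, and $R=\exp\sqrt{\log N}$. Consider

$$
\bar v_\eta=\frac{e^\eta-1}{N}M_\eta=\frac{e^\eta-1}{N}\sum_j\frac{\cos^2\frac12\theta_j}{\cosh\eta-\cos\theta_j}\,v_j.\tag{22}
$$

The weights sum to $1+O(D/N\eta)$ for $\eta\le1$. So $\bar v_\eta$ is an average of the $v_j$ over roughly the first $N\eta$ particles.

We compute it by moving $\eta$ along a characteristic, as in Bourgade's analysis of Dyson Brownian motion [17]. The errors are controlled by the entropy method of [18].

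**Lemma 5.** *For admissible $Q$ and $R/N\le\eta\le1$, we have $\bar v_\eta\to\delta$ both in expectation and in probability. The convergence is uniform in $\eta$ and over laws with a common entropy bound.*

*Proof.* Let $Q_T$ be the evolution of $Q$ under the diffusion with generator $\mathcal L_V$. This diffusion is reversible for $\Psi^2$. Relative entropy decreases at the rate $4N^2\varepsilon(Q_T)$, so Lemma 3, (14) and the entropy inequality give

$$
\langle D^2\rangle_{Q_T}\prec1,\qquad\int_0^\infty\varepsilon(Q_T)\,dT\prec N^{-2}.
$$

Differentiate $\langle M_{\eta+2\lambda NT}\rangle_{Q_T}$ with (20) and integrate over $T>0$. The result is

$$
\langle\bar v_\eta\rangle_Q=\frac1{\lambda N^2}\int_0^\infty k(T)\,\langle\mathcal O-\operatorname{div}J-\mathcal R\rangle_{Q_T}\,dT,\qquad k(T)=\frac{\lambda N(e^\eta-1)}{\cosh(\eta+2\lambda NT)-1}.\tag{23}
$$

The kernel $k$ is a probability density bounded by $CN/\eta$. Hence $\int k\,\varepsilon(Q_T)\,dT\prec1/N\eta$. Integration by parts gives

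$$
|\langle\operatorname{div}J\rangle_{Q_T}|\le2N\big(\varepsilon(Q_T)\,\langle|J|^2\rangle_{Q_T}\big)^{1/2}.
$$

By Lemma 4, the terms $\operatorname{div}J$ and $\mathcal R$ therefore contribute $\prec1/N\eta$ to (23), which tends to zero.

Next average (19) over $T$ with weight $k$. Let $N\to\infty$, and then let $y\to0$ from both sides. Since $f$ is differentiable at $x=\log n$, the averaged value of $N^{-2}\sum\mathcal W$ tends to $-f'(x)$. Thus (23) tends to $(2f+f')/\lambda=\delta$.

Conditioning $Q$ on an event of probability at least $c>0$ preserves admissibility. Applying the result just proved to the events $\pm(\bar v_\eta-\delta)>c$ gives convergence in probability. ∎

Now let $R/N\le\eta\le1/R$ and $\hat m=m-N/\sinh\eta$. We have $\sinh^2\!\eta\sum p_j^2=N\coth\eta+O(D/\eta^2)$. Equations (17) and (18) then give

$$
\mathcal LF_\eta=2\lambda N\sinh\eta\;\hat m+(2\mu-\lambda)\frac N\eta+O\Big(N+\frac{D^2}{\eta^2}\Big).
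$$

Under $P_t$ we have the loop equation $\langle\mathcal LF_\eta+2u\cdot g\rangle_t=0$, with $\mathcal L$ and $u$ interpolated in $t$ (compare [19]). Lemma 5, applied to both ground states, yields

$$
\eta\sinh\eta\,\langle\hat m\rangle_t=-\frac{2\mu_{{\rm eff},t}-\lambda}{2\lambda}+o(1),\tag{24}
$$

uniformly in $\eta$ and $t$.

With $\Lambda=(2/\kappa)\sinh(\eta/2)$ we have $(\zeta-1)p=(1+\hat q^2/\Lambda^2)^{-1}$. So (24) at $t=0$ is (7), and (b) is proved.

The chemical potential of the gas is $\pi^2\lambda^2n^2$. The charge $\delta/2\lambda$ expelled by $V$ is therefore the derivative of $e$ with respect to the chemical potential.

## 5 Overlap integrals

Put $\Delta\mu_{\rm eff}=\tilde\mu_{\rm eff}-\mu_{\rm eff}$ and $\Delta\nu=\tilde\nu-\nu$. Define

$$
Y_*=\tfrac12(F_{R/N}-F_{1/R}),\qquad\log(\tilde\Psi/\Psi)=\Delta\mu_{\rm eff}\,Y_*+\Delta\nu\,\bar Y+r.
$$

Since $\partial_\eta F_\eta=m\sinh\eta$, integrating (24) gives

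$$
\langle Y_*\rangle_t-\langle Y_*\rangle_0=t\,\frac{\Delta\mu_{\rm eff}}{2\lambda}\log N+o(\log N).\tag{25}
$$

The mean of $\bar Y$ is known from (15). It remains to control $r$.

**Lemma 6.** *Uniformly in $t$, $\langle r\rangle_t-\langle r\rangle_P=o(\log N)$.*

*Proof. Step 1: transport.* Let $\theta\mapsto\theta'$ be the optimal quadratic transport map from $P$ to $P_t$. Put $\xi=\theta'-\theta$ and $\theta^\tau=\theta+\tau\xi$, and let $Q^\tau$ be the law of $\theta^\tau$. In this proof, averages without a subscript refer to this coupling. Let $\mathsf S=\max(\mathsf S(P_t|P),\log N)$.

By McCann's theorem [20], $\int Q^\tau\log Q^\tau$ is convex in $\tau$. The second derivative of $-\langle\log P(\theta^\tau)\rangle$ is $2\langle\xi\cdot\mathcal A(\theta^\tau)\xi\rangle$. The relative entropy $\mathsf S(Q^\tau|P)$ is nonnegative and vanishes at $\tau=0$. As in [21], it follows that

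$$
\mathsf S(Q^\tau|P)\le\mathsf S,\qquad2\Big\langle\int_0^1(1-\tau)\,\xi\cdot\mathcal A(\theta^\tau)\xi\,d\tau\Big\rangle\le\mathsf S.\tag{26}
$$

In particular, every $Q^\tau$ is admissible.

In (10), the two terms of a pair $k<j$ together are at least $2\lambda\xi_j^2/\theta_j^2$. So $\xi\cdot\mathcal A\xi\ge c\sum_jj\xi_j^2/\theta_j^2$. With $\varrho_j=\theta_j'/\theta_j$ and $\chi(\varrho)=\varrho-1-\log\varrho$, (26) gives

$$
\Big\langle\sum_jj\,\chi(\varrho_j)\Big\rangle\le C\,\mathsf S.
$$

For $j>\sqrt{\log N}$ we use $|\log\varrho|\le C(\chi+\sqrt\chi)$. For smaller $j$ we use $\langle|\log\varrho_j|\rangle\le C\log\log N$, which follows from (14). For every index set $I$ this yields

$$
\Big\langle\sum_{j\in I}|\log\varrho_j|\Big\rangle\le C\Big(\mathsf S\sum_{j\in I}\frac1j\Big)^{1/2}+C\,\mathsf S\log^{-1/3}N.\tag{27}
$$

*Step 2: a first bound.* Put $\ell=\log^2N$. Let $\mathcal G$ be the event that both $\theta$ and $\theta'$ satisfy $D\le\ell$ and $N\theta_K\le\log^{1/8}N$. By (14), its complement has probability smaller than any power of $1/\log N$.

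The function $r$ is a combination of $w,\tilde w,Y,Y_*$ and a constant. By (16) and direct estimation of the last two,

$$
|r(\theta)-r(\theta^\circ)|\le CD\big(D+\log N+\log(1/s_1)\big).
$$

The right side is $\prec1$ in $L^2$ under both laws. Hence the complement of $\mathcal G$ contributes $o(1)$ to $\langle r(\theta')-r(\theta)\rangle$.

On $\mathcal G$ write $\partial_jr=a_jb_j$, so that

$$
r(\theta')-r(\theta)=\sum_j\int_0^1(a_jb_j)(\theta^\tau)\,\xi_j\,d\tau.
$$

By (13), $|a_j|\le C$ for $j>C\ell$, and $|a_j|\le C\log^{1/8}N$ otherwise. Also $\int_0^1b_j|\xi_j|\,d\tau\le|\log\varrho_j|$. By (27), the indices in $I$ contribute to the mean at most

$$
C\Big(\mathsf S\sum_{j\in I}1/j\Big)^{1/2}+o(\mathsf S).\tag{28}
$$

The same bound holds with $w$ or $\tilde w$ in place of $r$. Now $\mathsf S(P_t|P)\le\langle G\rangle_t-\langle G\rangle_P$ for $G=\log(P_t/P)$. So (15) and (28) give

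$$
\mathsf S\le C\sqrt{\mathsf S\log N}+C\log N+o(\mathsf S).
$$

Thus $\mathsf S=O(\log N)$. By (28), the indices outside $[R^2,N/R^2]$ contribute $o(\log N)$.

*Step 3: block averages.* For the remaining indices, on $\mathcal G$,

$$
a_j=(\tilde v_j-\tilde\delta)-(v_j-\delta)+O(R^{-2}).
$$

Fix $\gamma>0$ and divide them into $O(\gamma^{-1}\log N)$ blocks $B=[A,(1+\gamma)A)$. An incomplete last block is covered by (28). We claim that

$$
\beta_B=1_{\mathcal G}\sum_{j\in B}\frac{a_j(\theta^\tau)}j\longrightarrow0\quad\text{in }L^2,\text{ uniformly in }B\text{ and }\tau.\tag{29}
$$

Let $\mathsf m$ be the signed measure with mass $(v_j-\delta)/A$ at $j/A$, for each $j>C\ell$. On $\mathcal G$ these masses are $O(1/A)$. For fixed $y>0$ and $\eta=\pi yA/N$, (22) gives

$$
\bar v_\eta-\delta=\frac2\pi\int\frac y{x^2+y^2}\,\mathsf m(dx)+o(1).
$$

The left side tends to zero in probability by Lemma 5. By partial fractions and the Stone–Weierstrass theorem, the functions $(1+x^2)/(x^2+y^2)$ span a dense subspace of $C[0,\infty]$. Hence $\int\varphi\,d\mathsf m\to0$ in probability for every continuous $\varphi$ of compact support. The bound on the masses extends this to $\varphi=x^{-1}1_{[1,1+\gamma)}$. The same holds for $\tilde v$. Since $\beta_B$ is bounded, (29) follows.

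*Step 4: summation.* Put $d_j=N\xi_j/\pi$. On $\mathcal G$, replacing $b_j\xi_j$ by $d_j/j$ for the remaining indices costs $o(1)$ in total. Equations (10) and (26) give

$$
\Big\langle1_{\mathcal G}\Big[\sum_{j\ge R^2}\frac{d_j^2}j+\sum_B\mathcal D_B\Big]\Big\rangle\le C\log N,\qquad\mathcal D_B=\sum_{j<k\in B}\frac{(d_j-d_k)^2}{(k-j+\ell)^2}.
$$

Let $\bar d_B$ be the mean of $d$ over $B$. Since $|B|\ge\ell$, we have $\sum_B(d_j-\bar d_B)^2\le C|B|\mathcal D_B$. Hence on $\mathcal G$

$$
\Big|\sum_{j\in B}\frac{a_jd_j}j\Big|\le|\beta_B\bar d_B|+C\gamma\,\mathcal D_B^{1/2}.
$$

Sum over the blocks and apply Cauchy–Schwarz. The first terms give $o(\log N)$, by (29) and $\langle1_{\mathcal G}\sum_B\bar d_B^2\rangle\le C\gamma^{-1}\log N$. The second terms give at most $C\sqrt\gamma\log N$. As $\gamma$ is arbitrary, the lemma follows. ∎

Finally let $Z(t)=\int\Psi^{2(1-t)}\tilde\Psi^{2t}$. Then $Z(0)=Z(1)=1$ and $Z(\frac12)=\langle\Psi|\tilde\Psi\rangle$. Combining (15), (25) and Lemma 6, we find

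$$
\frac d{dt}\log Z=2\big\langle\log(\tilde\Psi/\Psi)\big\rangle_t=c_N+t\,\frac{(\Delta\mu_{\rm eff})^2+(\Delta\nu)^2}{\lambda}\log N+o(\log N),
$$

with $c_N$ independent of $t$. Integrating, and fixing $c_N$ by $Z(1)=1$, gives (8). This proves (c) and confirms the boundary CFT prediction.

## 6 Convex walls and free fermions

Assume the hypotheses of (d). They imply $\mu>1$ and $U'\le-cq^{-3}/3$. Consequently

$$
\frac{d^2}{dq^2}U(\hat q)=U''\cos^2\tfrac\theta2-\tfrac14\kappa^2\hat q\,U'\ge\frac c3\,\hat q^{-4}.
$$

Replace the wall potential by

$$
U(\hat q)-yW(\hat q)+\frac{Ay^2}{1+\hat q^2}.
$$

For large fixed $A$ and small $|y|$, this function is jointly convex in $(q,y)$, uniformly in $L$. Indeed, the diagonal entries of its Hessian are at least $c'\hat q^{-4}$ and $2A/(1+\hat q^2)$. The mixed entry is at most $C(1+A|y|)(1+\hat q)^{-3}$ in absolute value.

All other terms of the potential are convex on the ordered sector, and the boundary conditions are Dirichlet. By Trotter's formula and Prékopa's theorem, the ground-state energy is convex in $y$, as in [22, §6].

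Because $\langle\mathcal N\rangle\le C$ in both ground states, the corresponding energy shift, divided by $(\pi n)^2$, equals $f_N(x+y)+O(y^2)$. Therefore

$$
f(x+y)+f(x-y)-2f(x)\ge-Cy^2.
$$

A semiconcave function with this property is differentiable, which proves (d). For $\lambda,\nu\ge1$ and $\mu>1$, the convexity condition holds for every sufficiently weak multiple of a given $V$.

The case $\lambda=\mu=1$ provides a check. The particles are then free fermions at a hard wall, with $k_F=\pi n$. If $\vartheta(k)$ is the phase shift of $V$, Fumi's formula [23] gives $e'(n)=-2\pi n\,\vartheta(k_F)$. Thus $V$ expels the charge $-\vartheta(k_F)/\pi$, which is Friedel's rule. For $\tilde V=0$ and equal couplings, the exponent in (8) becomes $\vartheta(k_F)^2/2\pi^2$, which is Anderson's value.

## 7 Summary and conclusion

The orthogonality exponent of the $BC_N$ model, previously obtained for inverse-square boundaries, holds for general boundary potentials once $\mu$ is replaced by $\mu+e'(n)/\pi^2\lambda n$. The same effective coupling gives the displaced charge. This establishes the CFT relation between overlap, charge and boundary energy for an interacting gas whose perturbed eigenstates are unknown.

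The result has three limitations.

1. It gives the exponent but not the prefactor of the overlap, and it does not treat the oscillating part of the density.
2. For $\lambda\le1$, condition (5) restricts the attractive part of the force, because the pair potential no longer helps in Lemma 1.
3. Non-regular densities are excluded. We expect that they occur for some potentials, since the occupation of a level at the end of a strongly repulsive Luttinger liquid is predicted to jump [24]. We have not proved this.
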